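\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal E}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\ptl}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{Minimal energy for Landau--Lifshitz traveling waves\\ in every dimension and at every speed}
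\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite energy traveling waves of the easy-plane Landau--Lifshitz equation in $\R^N$, $N\geq2$, that are stationary in the sense of the theory of harmonic maps. This class contains all continuous waves. We show that a nontrivial wave has speed $0<\abs c\leq 1$ and energy at least $\mu N^{N/2}\abs c^{2-N}$, where $\mu>0$ is an absolute constant. This extends a theorem of de Laire on uniformly continuous waves with $N\leq4$ and $0<c\leq 1$, and proves in this class the supersonic part of a conjecture of Papanicolaou and Spathis. The main tools are a small energy regularity theorem whose threshold is independent of the dimension, and a nonlinear theorem of Rellich type.
\end{abstract}

\section{Introduction}
The magnetization $m:\R\times\R^N\to\Sp^2$ of a ferromagnet with easy-plane anisotropy obeys the Landau--Lifshitz equation
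\[
\ptl_t m+m\times(\Delta m-m_3e_3)=0,\qquad e_3=(0,0,1),
\]
whose Hamiltonian is the energy
\[
E(m)=\int_{\R^N}e(m),\qquad e(m)=\frac12\big(\abs{\grad m}^2+m_3^2\big).
\]
A traveling wave of speed $c\in\R$ has the form $m(t,x)=u(x_1-ct,x_2,\dots,x_N)$, where
\begin{equation}\label{TW}
-\Delta u=\abs{\grad u}^2u+u_3^2u-u_3e_3+c\,u\times\ptl_1u.\tag{TW$_c$}
\end{equation}
In these units the speed of sound is $1$. By a \emph{solution} we always mean a distributional solution of \eqref{TW} in
\[
\E(\R^N)=\{v\in H^1_{\rm loc}(\R^N;\Sp^2):E(v)<\infty\}.
\]
A solution is \emph{trivial} if it is constant, that is, if its energy is zero. We use the following standard notion (see \cite{moser,delaire}). It expresses criticality under variations of the domain, and does not mean that $c=0$.

\begin{definition}
A solution $u$ is \emph{stationary} if, in the sense of distributions,
\begin{equation}\label{stat}
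\sum_{k=1}^N\ptl_k\big(e(u)\delta_{jk}-\ptl_ju\cdot\ptl_ku\big)=c\,(u\times\ptl_1u)\cdot\ptl_ju,\qquad 1\leq j\leq N.
\end{equation}
\end{definition}

For a smooth solution, \eqref{stat} is the inner product of \eqref{TW} with $\ptl_ju$. Continuous solutions are smooth (Theorem~\ref{A-reg}), and so are all solutions when $N=2$ \cite[Proposition~1.4]{delaire}. All of these are therefore stationary.

\subsection{The lower bound for the energy}
De Laire \cite[Theorem~1.1]{delaire} proved that the energy of nontrivial solutions is bounded below by a positive constant under three restrictions: $N\in\{2,3,4\}$, $c\in(0,1]$, and $u$ is uniformly continuous if $N\geq3$. He also showed that there is no such bound for $N=1$. Recently Juneman, Li and Wei \cite{JLW} constructed, for all $N\geq3$ and $c\in(0,1)$, nontrivial solutions of arbitrarily small energy (see Ziener \cite{ziener} for a related construction of harmonic maps). Some hypothesis on $u$ is thus unavoidable when $N\geq3$. To our knowledge, no lower bound has been published for $N\geq5$, for $\abs c>1$, or, when $N\geq 3$, without uniform continuity.

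Our main result removes the restrictions on the dimension and the speed, and assumes only stationarity.

\begin{teo}\label{main}
There is an absolute constant $\mu>0$ with the following property. Let $N\geq2$ and $c\in\R$, and let $u\in\E(\R^N)$ be a nontrivial stationary solution of \eqref{TW}. Then $0<\abs c\leq1$ and
\begin{equation}\label{bound}
E(u)\geq\mu\,N^{N/2}\,\abs c^{2-N}.
\end{equation}
In particular $E(u)\geq\mu$, whatever the dimension and the speed.
\end{teo}

By \cite{JLW}, the word ``stationary'' cannot be deleted in any dimension $N\geq3$. In turn, Theorem~\ref{main} shows that the small waves of \cite{JLW} are neither continuous nor stationary. Smooth nontrivial waves do exist: for small $c>0$ in every dimension $N\geq2$, by Lin and Wei \cite{LW}, and for every $c\in(0,1)$ when $N=2$, by \cite{JLW}.

Papanicolaou and Spathis \cite{PS} conjectured that there are no nontrivial finite energy waves with $c\geq1$ (see \cite[Section~1.2]{delaire}). Theorem~\ref{main} contains the supersonic part of this conjecture, which we state separately. No smallness, symmetry or rate of decay is assumed.

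\begin{teo}\label{super}
Let $N\geq2$ and $\abs c>1$. Every stationary solution $u\in\E(\R^N)$ of \eqref{TW} is trivial.
\end{teo}

\begin{remark}
Two questions are left open. First, at $\abs c=1$ we prove \eqref{bound}, but we do not decide whether nontrivial waves exist. Second, we do not prove that \eqref{bound} is sharp. Formally, a degree one harmonic bubble concentrated along an $(N-2)$-sphere of radius $(N-2)/c$ travels at speed $c$ with energy
\[
4\pi\abs{\Sp^{N-2}}\big((N-2)/c\big)^{N-2}=\ee^{O(N)}N^{N/2}c^{2-N},\qquad N\geq3.
\]
This suggests that \eqref{bound} has the right order in both $c$ and $N$, up to the factor $\ee^{O(N)}$.
\end{remark}

\subsection{Comparison with the Gross--Pitaevskii equation}
For the Gross--Pitaevskii equation, a minimal energy was found by B\'ethuel, Gravejat and Saut \cite{BGS} for $N=3$ and by de Laire \cite{delaire-cras} for $N\geq3$. Supersonic waves were excluded by Gravejat \cite{gravejat}, and by Mari\c s \cite{maris} for a class of more general nonlinearities. The last two works extract an integral identity from the singularity of the kernels at the origin, and combine it with the Pohozaev identities to obtain a quantity of definite sign.

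As observed in \cite{delaire}, both equations lead to the operator $\Delta^2-\Delta+c^2\ptl_1^2$. For \eqref{TW}, however, the extra identity is odd under the symmetry $u(x)\mapsto(u_1,u_2,-u_3)(-x)$, so it gives no information on symmetric solutions. We argue instead as in the theorems of Rellich type for constant coefficient operators, for which we refer to H\"ormander \cite{hormander73}.

\subsection{Outline of the proof of Theorem~\ref{main}}
Section~\ref{sec-reg} contains the proofs of the next two propositions.

\begin{prop}\label{prop-reg}
Let $N\geq2$, $c\in\R$, and let $u$ be a stationary solution. Then $u$ is real analytic outside a compact set $\Sigma$ with $\mathcal H^{N-2}(\Sigma)=0$. Moreover, there is $R>0$ such that $u_3,\grad u\in H^k(\{\abs x>R\})$ for all $k\in\N$.
\end{prop}

For $c\neq0$ we set
\[
Q(u)=\abs c^{N-2}N^{-N/2}E(u),\qquad \gamma=\frac{\ee}{\sqrt{4\pi}}<1.
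\]

\begin{prop}\label{prop-infty}
There is an absolute constant $\mu_0>0$ such that, if $N\geq 2$, $0<\abs c\leq1$ and $u$ is a stationary solution with $Q(u)\leq\mu_0$, then $u$ is smooth and
\begin{equation}\label{Linfty}
\abs{\grad u}^2+u_3^2\leq 64^2N\gamma^NQ(u)\qquad\text{on }\R^N.
\end{equation}
\end{prop}

Partial regularity of stationary harmonic maps into spheres is due to Evans \cite{evans}. Given a monotonicity formula, Proposition~\ref{prop-reg} could also be deduced from the work of Rivi\`ere and Struwe \cite{RS} and Sharp \cite{sharp}. The smallness thresholds in those papers depend on $N$, so we give a direct proof based on the heat semigroup. It borrows the Gaussian weight from Struwe \cite{struwe}, and the device of subtracting a constant in the conservation law from Chang, Wang and Yang \cite{CWY}.

Theorem~\ref{super} is proved in Sections~\ref{sec-kernel} and~\ref{sec-decay}. For $c>1$, we show that a square integrable solution of the linear equation is controlled at a point $x$, up to an exponentially small error, by the sources that lie at a comparable or larger distance from the origin. Since the nonlinearity is cubic, this forces exponential decay. (The use of superlinearity to gain decay goes back to Bona and Li \cite{BL}.) Analytic continuation along the complex zeros of the symbol then doubles the rate of decay in $x_1$ as often as we wish. It follows that the wave is constant on a half-space, hence everywhere.

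It remains to treat $\abs c\leq1$ with $Q(u)$ small. By Proposition~\ref{prop-infty}, such a wave stays near the equator, and in Section~\ref{sec-poh} we exclude it by the Pohozaev and Sobolev inequalities and identities.

\paragraph{Notations.}
We write $x=(x_1,x')$, and $\mathbf e_1,\dots,\mathbf e_N$ for the canonical basis of $\R^N$. The Fourier transform is $\mathcal Ff(\xi)=\wh f(\xi)=\int f(x)\ee^{-ix\cdot\xi}dx$. Integrals without a domain are over $\R^N$. For a smooth function $f$, we let $\abs f_k=\sum_{\abs\alpha\leq k}\abs{\ptl^\alpha f}$. In Sections~\ref{sec-reg} and~\ref{sec-poh}, $K$ denotes an \emph{absolute} constant, and any dependence on parameters is displayed, as in $K(N,r)$.

\section{Regularity and estimates for $\norm{e(u)}_{L^\infty(\R^N)}$}\label{sec-reg}
In this section $u$ is a stationary solution and $e=e(u)$. Let $\Gamma_t(z)=(4\pi t)^{-N/2}\ee^{-\abs z^2/4t}$ and $S_tf=\Gamma_t*f$. We define
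\[
\Phi(x,t)=t\,S_te(x),\qquad
\boR(x,t)=\Big(\int\Big|\frac z{2t}\cdot\grad u(x+z)\Big|^2\Gamma_t(z)\,dz\Big)^{1/2}.
\]

\begin{lemma}\label{mono}
For all $x\in\R^N$ and $t>0$, we have $\ptl_t\big(\ee^{c^2t}\Phi(x,t)\big)\geq\frac t2\boR(x,t)^2$.
\end{lemma}

\begin{proof}
We may take $x=0$. The tensor and the right-hand side of \eqref{stat} are integrable, so we can test \eqref{stat} with $X(z)=z\Gamma_t(z)$. Since $\div X=-2t\ptl_t\Gamma_t$ and $\ptl_kX_j=(\delta_{jk}-z_jz_k/2t)\Gamma_t$, we get
\[
2t\,\ptl_tS_te+S_t\abs{\grad u}^2-2t\boR^2=c\int(u\times\ptl_1u)\cdot(z\cdot\grad u)\,\Gamma_t\geq-2t\abs c\,\boR\,(2S_te)^{1/2}.
\]
As $\abs{\grad u}^2\leq2e$, it follows that
\[
\ptl_t\Phi\geq t\boR^2-t\abs c\,\boR\,(2S_te)^{1/2}\geq\frac t2\boR^2-c^2\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{eps}
There is an absolute constant $\ve_0>0$ such that the following holds. Let $0<T\leq(1+c^2)^{-1}$ and $r>0$, and assume that $\Phi(x,T)\leq\ve_0^2$ for all $x\in B(x_0,2r)$. Then
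\[
\norm u_{C^{0,1/2}(B(x_0,r/2))}\leq K(N,T,r).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{mono},
\begin{equation}\label{small}
S_te(x)\leq3\ve_0^2/t\qquad\text{for }x\in B(x_0,2r),\ 0<t\leq T.
\end{equation}
Set $\norm f_{x,t}=(S_t\abs f^2(x))^{1/2}$ and
\[
\omega(x,t)=\norm{u-S_tu(x)}_{x,t}=\min_{a\in\R^3}\norm{u-a}_{x,t}\leq1.
\]

\emph{Step 1. A pointwise bound for $\ptl_\tau S_\tau u$.}
Let $J_k=u\times\ptl_ku$. Testing \eqref{TW} with $\varphi\times u$, for $\varphi\in C_0^\infty(\R^N;\R^3)$, gives
\[
\sum_k\ptl_kJ_k=g\equiv u_3\,u\times e_3+c\,\ptl_1u,\qquad \abs g^2\leq2(1+c^2)e\leq2e/T.
\]
Since $\ptl_ku=J_k\times u$, we have for every $a\in\R^3$
\[
\Delta u=\sum_k\ptl_k\big(J_k\times(u-a)\big)+g\times a.
\]
We apply $S_\tau$, evaluate at a point $y$, and choose $a=S_\tau u(y)$, so that $\abs a\leq1$. We then move the derivative onto $\Gamma_\tau$ and use $\abs{\sum_kz_kJ_k}\leq\abs{z\cdot\grad u}$. The Cauchy--Schwarz inequality yields
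\begin{equation}\label{dtau}
\abs{\ptl_\tau S_\tau u(y)}\leq\omega(y,\tau)\boR(y,\tau)+S_\tau\abs g(y).
\end{equation}

\emph{Step 2. Improvement of the oscillation.}
Fix $x\in B(x_0,2r)$, $t\leq T/18$ and $\rho>0$, and put
\[
W=\sup\{\omega(y,\tau):\abs{y-x}\leq\rho,\ \tau\leq16t\},\qquad\beta=2^{N/4}\ee^{-\rho^2/16t}.
\]
We have $\omega\leq1$, and $\Gamma_t(z)\leq\beta^2\Gamma_{2t}(z)$ for $\abs z\geq\rho$. Hence, for any function $f$ and any $\tau\leq16t$,
\begin{equation}\label{tail}
\norm{\omega(\cdot,\tau)f}_{x,t}\leq W\norm f_{x,t}+\beta\norm f_{x,2t}.
\end{equation}
Let $b\leq16t$ and $t'\in\{t,2t\}$. Lemma~\ref{mono} gives $\int_0^b\tau\boR(y,\tau)^2d\tau\leq6b\,S_be(y)$ for all $y\in\R^N$. Applying $S_{t'}$ and using \eqref{small}, we find
\[
\int_0^b\tau\norm{\boR(\cdot,\tau)}_{x,t'}^2\,d\tau\leq6b\,S_{t'+b}e(x)\leq18\,\ve_0^2\,b/t.
\]
Thus $\int_{b/2}^b\norm{\boR(\cdot,\tau)}_{x,t'}d\tau\leq K\ve_0(b/t)^{1/2}$. Summing over $b=2^{4-k}t$, $k\geq0$, we obtain
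\begin{equation}\label{intR}
\int_0^{16t}\norm{\boR(\cdot,\tau)}_{x,t'}\,d\tau\leq K\ve_0.
\end{equation}
Moreover, $\norm{S_\tau\abs g}_{x,t}^2\leq S_{t+\tau}\abs g^2(x)\leq6\ve_0^2/(tT)$ for $\tau\leq16t$. We integrate \eqref{dtau} in $\tau$ and use \eqref{tail} and \eqref{intR} to get
\[
\norm{u-S_{16t}u}_{x,t}\leq K\ve_0\big(W+\beta+(t/T)^{1/2}\big).
\]
On the other hand, both inequalities of Lemma~\ref{A-gauss}, followed by \eqref{tail} with $f=1$, give
\[
\norm{S_{16t}u-S_{17t}u(x)}_{x,t}\leq\sqrt{2t}\,\norm{\grad S_{16t}u}_{x,t}\leq\frac14\norm{\omega(\cdot,16t)}_{x,t}\leq\frac14(W+\beta).
\]
We fix $\ve_0$ so that $K\ve_0\leq1/4$. Then
\begin{equation}\label{improve}
\omega(x,t)\leq\frac12\big(W+\beta+(t/T)^{1/2}\big).
\end{equation}

\emph{Step 3. Iteration.}
For $j\geq0$, let
\[
W_j=\sup\{\omega(x,t):\abs{x-x_0}<(1+2^{-j})r,\ t\leq16^{-j}T/2\}.
\]
We apply \eqref{improve}, with $\rho=2^{-j-1}r$, to the pairs $(x,t)$ in the definition of $W_{j+1}$. Since $\beta\leq2^{N/4}16t/\rho^2$, this gives $W_{j+1}\leq\frac12W_j+K(N,T,r)4^{-j}$. Therefore $W_j\leq K(N,T,r)2^{-j}$, and so $\omega(x,t)\leq K(N,T,r)t^{1/4}$ for $x\in B(x_0,r)$ and $t>0$. The $L^2$ mean oscillation of $u$ on $B(x,\sqrt t)$ is at most $K(N)\omega(x,t)$, and Campanato's criterion completes the proof.
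\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
Let $\Sigma$ be the complement of the largest open set on which $u$ is continuous. By Theorem~\ref{A-reg}, $u$ is analytic outside $\Sigma$. Put $m_x(\rho)=\rho^{2-N}\int_{B(x,\rho)}e$, so that
\[
\Phi(x,t)=\frac12(4\pi)^{-N/2}\int_0^\infty m_x(s\sqrt t)\,s^{N-1}\ee^{-s^2/4}\,ds.
\]
By Lemma~\ref{A-measure}, for $\mathcal H^{N-2}$-almost every $x$ we have $m_x(\rho)\to0$ as $\rho\to0$. At such a point $m_x$ is bounded on $(0,\infty)$, and $\Phi(x,t)\to0$ as $t\to0$. Since $\Phi(\cdot,t)$ is continuous, Lemma~\ref{eps} shows that $x\notin\Sigma$. Hence $\mathcal H^{N-2}(\Sigma)=0$.

Now let $T=(1+c^2)^{-1}$. Since $e\in L^1$, we have $\Phi(x,T)\to0$ as $\abs x\to\infty$. By Lemma~\ref{eps} with $r=1$ and Theorem~\ref{A-reg}, there is $R_0$ such that $u$ is smooth on $\{\abs x>R_0\}$, with bounded derivatives of all orders. In particular $\Sigma$ is compact. On this exterior region, \eqref{TW} expresses $\Delta u$ as a linear combination of $u_3$ and the entries of $\grad u$, with coefficients that are bounded together with all their derivatives. If $u_3,\grad u\in H^k(\{\abs x>\rho\})$ with $\rho\geq R_0$, interior estimates for the Laplacian therefore give $u_3,\grad u\in H^{k+1}(\{\abs x>\rho'\})$ for every $\rho'>\rho$. The conclusion follows by induction, with $R=R_0+1$.
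\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-infty}]
Let $t_0=N/c^2\geq1$. By Lemma~\ref{mono}, for all $x\in\R^N$ and $t\leq1$,
\[
\Phi(x,t)\leq\ee^N\Phi(x,t_0)\leq\ee^Nt_0(4\pi t_0)^{-N/2}E(u)=N\gamma^NQ(u)\equiv\delta^2.
\]
The sequence $N\gamma^N$ is bounded, so we can choose an absolute $\mu_0$ for which $\delta\leq\min\{\ve_0,1/32\}$. By Lemma~\ref{eps} with $T=1/2$ and Theorem~\ref{A-reg}, $u$ is smooth with bounded derivatives.

Let $Z=(\grad u,u_3)$ and $L=\norm Z_{L^\infty}$. Then $\abs Z^2=2e$, so $\abs{S_tZ}\leq2\delta t^{-1/2}$ for $t\leq1$. Also, $\abs{\Delta u}\leq L(L+2)$ by \eqref{TW}. We write
\[
Z=S_tZ-\int_0^t(\grad S_s\Delta u,\,S_s\Delta u_3)\,ds
\]
and use the bound $\abs{\grad S_sf}\leq(2s)^{-1/2}\norm f_{L^\infty}$, which follows from Lemma~\ref{A-gauss}. This gives
\[
L\leq2\delta t^{-1/2}+2t^{1/2}L(L+2),\qquad 0<t\leq1.
\]
Taking $t^{1/2}=1/(4L+8)$, we obtain $L\leq16\delta(L+2)$, and hence $L\leq64\delta$.
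\end{proof}

\section{Properties of the kernels at supersonic speeds}\label{sec-kernel}
In this section $c>1$, and constants may depend on $N$ and $c$. We consider
\[
P(D)=\Delta^2-\Delta+c^2\ptl_1^2,\qquad P(\xi)=\abs\xi^4+P_2(\xi),\qquad P_2(\xi)=\abs\xi^2-c^2\xi_1^2.
\]
The set $\mathcal Z=\{\xi\in\R^N:P(\xi)=0\}$ is compact, and $\grad P\neq0$ on $\mathcal Z\setminus\{0\}$. Indeed, $\grad P(\xi)=0$ forces $\xi'=0$, and the only multiple root of $\xi_1^2(\xi_1^2+1-c^2)$ is $0$.

Fix $\kappa>0$ with $1+\kappa^2<c^2$, and let $\mathcal N=\{\pm\mathbf e_1\pm\kappa\mathbf e_j:2\leq j\leq N\}$. Then $P_2<0$ on $\mathcal N$. We use the norm
\[
\abs x_*=\max_{\nu\in\mathcal N}\nu\cdot x=\abs{x_1}+\kappa\max_{j\geq2}\abs{x_j}.
\]

\begin{prop}\label{far}
There are $K,\sigma>0$ such that, if $v\in H^N(\R^N)$ and $h\in L^1(\R^N;\R^N)$ satisfy $(1-\Delta)^NP(D)v=\div h$, then
\[
\abs{v(x)}\leq K\int_{\{\abs y_*\geq\frac34\abs x_*\}}\abs{h(y)}\,dy+K\ee^{-\sigma\abs x_*}\norm h_{L^1},\qquad x\in\R^N.
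\]
\end{prop}

Setting $\tilde P=(1+\abs\xi^2)^NP$, the equation reads $\tilde P\,\wh v=i\xi\cdot\wh h$. The proof needs two lemmas. The first inverts $\tilde P$ near a point of $\mathcal Z$ by bounded kernels supported in a half-space.

\begin{lemma}\label{local}
Let $\nu_0\in\mathcal N$ and $\xi_0\in\mathcal Z$. There exist a ball $U$ centered at $\xi_0$, a vector $\nu$ such that $\abs{(\nu-\nu_0)\cdot y}\leq\abs y_*/20$ for all $y$, real analytic functions $a_j:U\to\C$, and functions $\boL_j^\ve\in L^2(\R^N)$, for $1\leq j\leq N$ and $\ve>0$, with the following properties.
\begin{enumerate}
\item[(i)] $\boL_j^\ve$ is bounded uniformly in $\ve$ and vanishes on $\{\nu\cdot y>0\}$.
\item[(ii)] For all $v,h$ as in Proposition~\ref{far}, $\sum_ja_j\wh{\boL_j^\ve}\,\wh h_j\to\wh v$ in $L^1(U)$ as $\ve\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi_0\neq0$, we choose $\nu$ close to $\nu_0$ with $\nu\cdot\grad P(\xi_0)\neq0$. If $\xi_0=0$, we take $\nu=\nu_0$. Write $\xi=\eta+s\nu$, with $\eta\perp\nu$. By the Weierstrass preparation theorem, there is an analytic function $a$ on a small ball $U$ such that $a\tilde P=p$ on $U$, where
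\[
p(\eta,s)=s-\lambda(\eta)\ \text{ if }\xi_0\neq0,\qquad p(\eta,s)=(s-\lambda_+(\eta))(s-\lambda_-(\eta))\ \text{ if }\xi_0=0.
\]
Here $\eta$ ranges over the projection $U'$ of $U$ on $\nu^\perp$. The root $\lambda$ is real. We claim that, if $U$ is small, $\lambda_\pm$ are also real and
\begin{equation}\label{roots}
\abs{\lambda_\pm(\eta)}\leq K\abs\eta,\qquad\abs{\lambda_+(\eta)-\lambda_-(\eta)}\geq\abs\eta/K.
\end{equation}
Indeed, $P_2$ has signature $(N-1,1)$ and $P_2(\nu)<0$. For each unit vector $\vartheta\perp\nu$, the polynomial $s\mapsto P_2(\vartheta+s\nu)$ thus has two simple real roots. These persist, uniformly in $\vartheta$, for
\[
\rho^{-2}P(\rho(\vartheta+s\nu))=P_2(\vartheta+s\nu)+\rho^2\abs{\vartheta+s\nu}^4
\]
when $\rho$ is small. This proves the claim.

Let $p_\ve(\xi)=p(\eta,s+i\ve)$ and define
\[
a_j=i\xi_ja,\quad\wh{\boL_j^\ve}=\frac{\mathbf 1_{U'}(\eta)}{p_\ve}\quad\text{if }\xi_0\neq0,\qquad
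a_j=ia,\quad\wh{\boL_j^\ve}=\frac{\mathbf 1_{U'}(\eta)\,\xi_j}{p_\ve}\quad\text{if }\xi_0=0.
\]
In both cases $\sum_ja_j\wh{\boL_j^\ve}\wh h_j=(p/p_\ve)\wh v$ on $U$. Since the roots are real, $\abs{p/p_\ve}\leq1$ and $p/p_\ve\to1$ almost everywhere. This gives (ii).

To compute $\boL_j^\ve(y)$, we integrate first in $s$, by residues. Let $t=\nu\cdot y$. The poles lie on the line $\Im s=-\ve$, so the integral vanishes for $t>0$. For $t<0$, it equals $-2\pi i\,\ee^{\ve t}$ times $\ee^{i\lambda t}$ in the first case, and $-2\pi i\,\ee^{\ve t}$ times
\[
\frac{(\eta_j+\lambda_+\nu_j)\ee^{i\lambda_+t}-(\eta_j+\lambda_-\nu_j)\ee^{i\lambda_-t}}{\lambda_+-\lambda_-}-i\ve\nu_j\frac{\ee^{i\lambda_+t}-\ee^{i\lambda_-t}}{\lambda_+-\lambda_-}
\]
in the second. By \eqref{roots}, the integral is bounded by $K(1+\ve\abs t)\ee^{-\ve\abs t}\leq K$. As $U'$ is bounded, (i) follows.
\end{proof}

To glue these pieces with an exponentially small error we use the cutoff functions of Ehrenpreis (see \cite[Section~1.4]{hormander}). Fix $\delta>0$ and a nonnegative $\varphi\in C_0^\infty(B(0,\delta))$ of integral one. Let $\varphi_n=n^N\varphi(n\,\cdot)$, and set
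\[
\psi^{(n)}=\psi*\varphi_n*\dots*\varphi_n\qquad(n\text{ factors }\varphi_n).
\]
This function is supported in $X(\psi)=\supp\psi+\overline{B(0,\delta)}$.

\begin{lemma}\label{cutoff}
Let $\psi\in C^\infty(\R^N)$ be bounded together with all its derivatives. Let $a$ be smooth near $X(\psi)$, and assume that for some $C$ and all $\alpha$,
\begin{equation}\label{cauchy}
\abs{\ptl^\alpha a(\xi)}\leq C^{\abs\alpha+1}\abs\alpha!\,(1+\abs\xi)^{-N-1}\qquad\text{on }X(\psi).
\end{equation}
Then there is $K$, independent of $n\geq1$, such that
\[
\abs{\mathcal F^{-1}(a\psi^{(n)})(z)}\leq K(1+\abs z)^{-N-1}\min\{1,(Kn/\abs z)^n\}.
\]
\end{lemma}

\begin{proof}
Let $\abs\alpha\leq n+N+1$ and $d(\alpha)=\max\{\abs\alpha-N-1,0\}$. We put up to $N+1$ derivatives on $\psi$ and at most one on each factor $\varphi_n$. This gives $\abs{\ptl^\alpha\psi^{(n)}}\leq K^{\abs\alpha+1}n^{d(\alpha)}$. In the same range, $\abs\alpha!\leq K^{\abs\alpha}n^{d(\alpha)}$. Since $d(\alpha)+d(\beta)\leq d(\alpha+\beta)$, the Leibniz rule yields
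\[
\norm{\ptl^\alpha(a\psi^{(n)})}_{L^1}\leq K^{\abs\alpha+1}n^{d(\alpha)}.
\]
The lemma follows from the cases $\abs\alpha=0$, $N+1$ and $n+N+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
Since $\mathcal N$ is finite, we may fix $\nu_0\in\mathcal N$ and consider only the points $x$ with $r\equiv\abs x_*=\nu_0\cdot x$. We cover $\mathcal Z$ by finitely many balls $U_l$, $l\geq1$, given by Lemma~\ref{local}, and denote the corresponding objects by $\nu_l$, $a_{l,j}$, $\boL_{l,j}^\ve$. We also set $a_{0,j}=i\xi_j/\tilde P$. Choose $\psi_l\in C_0^\infty(U_l)$ such that $\psi_0=1-\sum_{l\geq1}\psi_l$ vanishes near $\mathcal Z$. Take $\delta$ so small that $X(\psi_l)\subset U_l$ for $l\geq1$ and $X(\psi_0)\cap\mathcal Z=\emptyset$. By the Cauchy inequalities, $a_{l,j}$ satisfies \eqref{cauchy} on $X(\psi_l)$ for every $l\geq0$.

Let $n=\max\{1,\lfloor\sigma r\rfloor\}$ and $k_{l,j}=\mathcal F^{-1}(a_{l,j}\psi_l^{(n)})$. If $\sigma>0$ is small enough, Lemma~\ref{cutoff} gives
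\begin{equation}\label{kbound}
\abs{k_{l,j}(z)}\leq\frac{K}{(1+\abs z)^{N+1}}\ \text{ on }\R^N,\qquad
\abs{k_{l,j}(z)}\leq\frac{K\ee^{-\sigma r}}{(1+\abs z)^{N+1}}\ \text{ if }\abs z_*\geq\frac r{20},
\end{equation}
with $K$ and $\sigma$ independent of $r$. Since $\sum_{l\geq0}\psi_l^{(n)}=1$, Lemma~\ref{local}(ii) implies
\[
v(x)=\sum_j(k_{0,j}*h_j)(x)+\lim_{\ve\to0}\sum_{l\geq1}\sum_j(k_{l,j}*\boL_{l,j}^\ve*h_j)(x).
\]
The first sum satisfies the required estimate by \eqref{kbound}. For the second, Lemma~\ref{local}(i) gives
\[
\abs{(\boL_{l,j}^\ve*h_j)(x-z)}\leq K\int_{\{\nu_l\cdot y\geq\nu_l\cdot(x-z)\}}\abs{h(y)}\,dy\leq K\norm h_{L^1}.
\]
If $\abs z_*\leq r/20$, then every $y$ in the domain of integration satisfies
\[
\frac{21}{20}\abs y_*\geq\nu_l\cdot y\geq\frac{19}{20}r-\frac{21}{400}r,
\]
and hence $\abs y_*\geq3r/4$. We multiply by $\abs{k_{l,j}(z)}$, integrate in $z$ and conclude by \eqref{kbound}.
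\end{proof}

The next estimate transfers any exponential rate of decay in $x_1$ from the source to the solution. It is essential that the constant does not depend on the rate.

\begin{prop}\label{PW}
Let $\sigma_0>0$ and $\tau,A\geq0$. Assume that $v\in H^N(\R^N)$ and that $f=P(D)v$ is smooth, with
\[
\abs f_{N+1}\leq A\,\ee^{-\tau\abs{x_1}-2\sigma_0\abs x}\qquad\text{on }\R^N.
\]
Then $\abs{v(x)}\leq K(N,\sigma_0)A\,\ee^{-\tau\abs{x_1}}$ on $\R^N$.
\end{prop}

\begin{proof}
The function $\wh f$ is holomorphic on the set of $\zeta\in\C^N$ such that $\Im\zeta$ is at distance less than $2\sigma_0$ from the segment $[-\tau,\tau]\mathbf e_1$. For $\zeta=(\zeta_1,\xi')$, with $\xi'$ real and $\abs{\Im\zeta_1}\leq\tau+\sigma_0$, integration by parts gives
\begin{equation}\label{fhat}
\abs{\wh f(\zeta)}\leq K(N,\sigma_0)A(1+\abs\zeta)^{-N-1}.
\end{equation}
Moreover $\wh f=0$ on $\mathcal Z\setminus\{0\}$, because $\wh f/P=\wh v\in L^2$ while $1/P$ is not square integrable near any point of this set.

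For $\xi'\neq0$, write $\xi'=\frac12(q-q^{-1})\vartheta$, with $q>1$ and $\abs\vartheta=1$. Expanding the product, one checks that
\[
P(\zeta_1,\xi')=\prod_{\pm,\pm}\Big(\zeta_1-\frac{\pm\alpha\pm\beta}2\Big),\qquad\alpha^2=c^2-q^{-2},\quad\beta^2=c^2-q^2.
\]
If $q\neq c$, the four roots are distinct. We claim that $\wh f(\cdot,\xi')$ vanishes at each root lying in the strip $\abs{\Im\zeta_1}<\tau+2\sigma_0$. If $q<c$, the roots are real and the claim is already proved. For $q>c$, we keep $\vartheta$ fixed and take $\beta$ as a parameter:
\[
q(\beta)=(c^2-\beta^2)^{1/2},\qquad\alpha(\beta)=(c^2-q(\beta)^{-2})^{1/2},
\]
\[
\zeta^\pm(\beta)=\frac12\Big(\beta\pm\alpha(\beta),\ \big(q(\beta)-q(\beta)^{-1}\big)\vartheta\Big).
\]
Both radicands are positive on the imaginary axis. Hence $\zeta^\pm$ is holomorphic near that axis, and $\Im\zeta^\pm(ib)=\frac b2\mathbf e_1$ for $b\in\R$. Consequently $\wh f\circ\zeta^\pm$ is holomorphic on a connected neighborhood of $\{ib:\abs b/2<\tau+2\sigma_0\}$. For small real $\beta$ we have $\zeta^\pm(\beta)\in\mathcal Z\setminus\{0\}$, so $\wh f\circ\zeta^\pm$ vanishes identically. This proves the claim.

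For almost every $\xi'$, the function $\wh f(\cdot,\xi')/P(\cdot,\xi')$ is therefore holomorphic in the strip. By Lemma~\ref{A-division} with $\rho=\sigma_0$, it satisfies a bound of the form \eqref{fhat} for $\abs{\Im\zeta_1}\leq\tau$. In the inversion formula $v(x)=(2\pi)^{-N}\int\ee^{ix\cdot\xi}\wh f/P\,d\xi$, we can thus shift the integration in $\xi_1$ to the line $\Im\zeta_1=\tau\operatorname{sign}x_1$. The estimate follows.
\end{proof}

\section{Decay at infinity of supersonic waves}\label{sec-decay}
On an open set where $u$ is smooth and has a lifting
\begin{equation}\label{lift}
u=(\cos\phi\cos\theta,\ \cos\phi\sin\theta,\ \sin\phi),\qquad\abs\phi<\pi/2,
\end{equation}
equation \eqref{TW} takes the form
\begin{align}
\div(\cos^2\phi\,\grad\theta)&=c\,\ptl_1\sin\phi,\label{polar1}\\
-\Delta\phi+\sin\phi\cos\phi\,(1-\abs{\grad\theta}^2)&=c\cos\phi\,\ptl_1\theta.\label{polar2}
\end{align}

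In the rest of this section $u$ is a stationary solution with $c>1$, and constants may depend on $N$, $c$ and $u$. By Proposition~\ref{prop-reg}, for $R$ large, $u$ is smooth and $\abs{u_3}\leq1/2$ on $\{\abs x>R\}$. The lifting \eqref{lift} exists on this set. Indeed, the set is simply connected if $N\geq3$, and if $N=2$ the condition $\grad u\in L^2$ forces $u_1+iu_2$ to have degree zero on large circles. Let $\chi$ be a smooth function equal to $0$ on $B(0,2R)$ and to $1$ outside $B(0,3R)$. Then
\[
V=(\chi\phi,\grad(\chi\theta))\in H^k(\R^N)\qquad\text{for all }k\in\N.
\]
Set $f=(1-\Delta)(\chi\phi)-c\ptl_1(\chi\theta)$ and $g=\Delta(\chi\theta)-c\ptl_1(\chi\phi)$. A direct computation gives
\[
P(D)(\chi\phi)=-\Delta f-c\ptl_1g,\qquad P(D)\grad(\chi\theta)=\grad\big((\Delta-1)g-c\ptl_1f\big).
\]
By \eqref{polar1} and \eqref{polar2}, for $\abs x>3R$ we have $f=F$ and $g=\div G$, where
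\begin{align*}
F&=\phi-\sin\phi\cos\phi\,(1-\abs{\grad\theta}^2)+c(\cos\phi-1)\ptl_1\theta,\\
G&=\sin^2\phi\,\grad\theta+c(\sin\phi-\phi)\mathbf e_1.
\end{align*}
Thus each component of $V$ solves an equation
\begin{equation}\label{eqV}
P(D)V_i=\div H_i\qquad\text{on }\R^N.
\end{equation}
Here $H=(H_i)$ is smooth, and for $\abs x>3R$ its entries are linear combinations of derivatives of $F$ and $G$ of order at most three.

Both $F$ and $G$ are sums of terms $V_iV_jV_k\,b(V)$, with $b$ smooth, and all derivatives of $V$ are bounded. Let $m=2N+3$. When at most $2m$ derivatives are distributed among three factors, no two of these receive more than $m$ each. Therefore
\begin{equation}\label{cubic}
\abs H_{m+2N}\leq K\abs V_m^2\abs V_{2m}\qquad\text{for }\abs x>3R.
\end{equation}
In particular $\abs H_{m+2N}\in L^1(\R^N)$.

\begin{lemma}\label{expdecay}
There is $\sigma_0>0$ such that $\abs V_{2m}\leq K\ee^{-2\sigma_0\abs x}$ on $\R^N$.
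\end{lemma}

\begin{proof}
The function $M(r)=\sup_{\abs x_*\geq r}\abs V_m(x)$ is nonincreasing and tends to zero. We apply Proposition~\ref{far} to $v=\ptl^\alpha V_i$ and $h=(1-\Delta)^N\ptl^\alpha H_i$, for $\abs\alpha\leq m$. In view of \eqref{cubic}, for $r$ large,
\begin{equation}\label{rec}
M(4r/3)\leq K\int_{\{\abs y_*\geq r\}}\abs V_m^2\abs V_{2m}+K\ee^{-\sigma r}.
\end{equation}
Since $\abs V_m\abs V_{2m}\in L^1$, the first term on the right is at most $o(1)M(r)$ as $r\to\infty$. Given $k\in\N$, it is eventually at most $\frac12(3/4)^kM(r)$, and iterating \eqref{rec} we get $M(r)=O(r^{-k})$.

It follows that $\abs V_m^{2/3}\abs V_{2m}\in L^1$, so the same term is in fact at most $o(1)M(r)^{4/3}$. We can then choose $r_0$ so large that $M(r_0)\leq\ee^{-1}$ and
\[
M(4r/3)\leq\frac12M(r)^{4/3}+\frac12\ee^{-4r/(3r_0)}\qquad\text{for all }r\geq r_0.
\]
By induction, $M(r)\leq\ee^{-r/r_0}$ for $r=(4/3)^jr_0$, $j\geq0$. Hence $V$ decays exponentially. Since all its derivatives are bounded, interpolation on unit balls gives exponential decay of $\abs V_{2m}$, at a smaller rate.
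\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Replacing $(u,c)$ by $(-u,-c)$ preserves \eqref{TW} and \eqref{stat}, so we may assume that $c>1$. For $\tau>0$, let
\[
\Lambda(\tau)=\ee^{3R\tau}+\sup_{x\in\R^N}\ee^{\tau\abs{x_1}}\abs V_m(x).
\]
By Lemma~\ref{expdecay}, $\Lambda(\sigma_0)<\infty$. Whenever $\Lambda(\tau)<\infty$, we have
\[
\abs H_{m+2N}\leq K\Lambda(\tau)^2\ee^{-2\tau\abs{x_1}-2\sigma_0\abs x}\qquad\text{on }\R^N,
\]
with $K$ independent of $\tau$. For $\abs x>3R$ this follows from \eqref{cubic} and Lemma~\ref{expdecay}. For $\abs x\leq3R$ it holds because $\Lambda(\tau)\ee^{-\tau\abs{x_1}}\geq1$.

Since $N+2\leq2N$, equation \eqref{eqV} allows us to apply Proposition~\ref{PW}, with rate $2\tau$, to $\ptl^\alpha V_i$ for $\abs\alpha\leq m$. We obtain
\[
\Lambda(2\tau)\leq K_1\Lambda(\tau)^2,
\]
where $K_1\geq1$ does not depend on $\tau$. Hence $K_1\Lambda(2^j\sigma_0)\leq(K_1\Lambda(\sigma_0))^{2^j}$, and
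\[
\abs{V(x)}\leq\big(K_1\Lambda(\sigma_0)\ee^{-\sigma_0\abs{x_1}}\big)^{2^j}\qquad\text{for all }j\geq0.
\]
Letting $j\to\infty$, we see that $V$, and so $e(u)$, vanishes for $\abs{x_1}$ large. By Proposition~\ref{prop-reg} and Lemma~\ref{A-measure}, $e(u)$ is analytic on the connected set $\R^N\setminus\Sigma$, which has full measure. Therefore $E(u)=0$.
\end{proof}

\section{Pohozaev identities for waves near the equator}\label{sec-poh}
In the next two statements, $u$ is a smooth solution with $\norm{u_3}_{L^\infty}\leq1/2$. The lifting \eqref{lift} then exists on $\R^N$, and $\phi,\grad\theta\in H^k(\R^N)$ for all $k$, by Proposition~\ref{prop-reg}. The momentum of $u$ is $p(u)=\int u_3\ptl_1\theta$. The following identities are variants of those in \cite[Sections~4 and~5]{delaire}.

\begin{lemma}
We have
\begin{align}
\int\cos^2\phi\,\abs{\grad\theta}^2&=c\,p(u),\label{id1}\\
\int\frac{\abs{\grad\phi}^2}{\cos^2\phi}+\int u_3^2&=c\,p(u)+\int u_3^2\abs{\grad\theta}^2,\label{id2}\\
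\frac{N-2}N\int\abs{\grad\phi}^2+\int u_3^2&=c\,p(u).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{polar1}, the field $\cos^2\phi\,\grad\theta-cu_3\mathbf e_1\in L^2$ is divergence free. By the Plancherel identity it is orthogonal to the curl free field $\grad\theta\in L^2$, which is \eqref{id1}. Multiplying \eqref{polar2} by $\tan\phi$ and integrating gives \eqref{id2}.

Next, $(u\times\ptl_1u)\cdot\ptl_ju=\ptl_j(u_3\ptl_1\theta)-\ptl_1(u_3\ptl_j\theta)$. Thus \eqref{stat} says that $\sum_k\ptl_kT_{jk}=0$, where
\[
T_{jk}=(e(u)-cu_3\ptl_1\theta)\delta_{jk}-\ptl_ju\cdot\ptl_ku+cu_3\ptl_j\theta\,\delta_{1k}\in L^1(\R^N).
\]
We test with $x_j\varphi(x/\rho)$, where $\varphi\in C_0^\infty$ equals $1$ near the origin, and let $\rho\to\infty$. This shows that the trace of $T$ has integral zero:
\[
NE(u)-\int\abs{\grad u}^2-(N-1)c\,p(u)=0.
\]
Since $\abs{\grad u}^2=\abs{\grad\phi}^2+\cos^2\phi\,\abs{\grad\theta}^2$, identity \eqref{id3} now follows from \eqref{id1}.
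\end{proof}

\begin{prop}\label{gap}
Assume in addition that $u$ is nontrivial. Then $\abs c\geq3/4$. Moreover:
\begin{enumerate}
\item[(i)] if $N\geq3$, then $\norm{e(u)}_{L^{N/2}}\geq3/(64N)$;
\item[(ii)] there is an absolute constant $\delta_1>0$ such that, if $N=2$, $\abs c\leq1$ and $\norm{u_3}_{L^\infty}\leq\delta_1$, then $E(u)\geq\delta_1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{id1} and \eqref{id2}, $\norm{u_3}_{L^2}\leq\norm{\grad\theta}_{L^2}$. In particular $\grad\theta\not\equiv0$. Using \eqref{id1} again,
\[
\frac34\norm{\grad\theta}_{L^2}^2\leq\abs c\,\norm{u_3}_{L^2}\norm{\grad\theta}_{L^2}\leq\abs c\,\norm{\grad\theta}_{L^2}^2.
\]
Hence $\abs c\geq3/4$ (compare the height estimate in \cite{JLW}). It also follows that $u_3\not\equiv0$, and so $\grad\phi\not\equiv0$. Subtracting \eqref{id3} from \eqref{id2}, we get
\begin{equation}\label{key}
\frac2N\int\abs{\grad\phi}^2\leq\int u_3^2\abs{\grad\theta}^2.
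\end{equation}

If $N\geq3$, the Sobolev inequality gives
\[
\norm{u_3}_{L^{2N/(N-2)}}\leq\frac{2(N-1)}{N-2}\norm{\grad u_3}_{L^2}\leq4\norm{\grad\phi}_{L^2}.
\]
By \eqref{key} and the H\"older inequality, $\norm{\grad\theta}_{L^N}^2\geq1/(8N)$. Since $\abs{\grad\theta}^2\leq\frac83e(u)$, this proves (i).

If $N=2$, we write \eqref{polar1} as $\Delta\theta=\div(u_3^2\grad\theta+cu_3\mathbf e_1)$. The Riesz transforms are bounded on $L^4(\R^2)$, so
\[
\norm{\grad\theta}_{L^4}\leq K\big(\delta_1^2\norm{\grad\theta}_{L^4}+\norm{u_3}_{L^4}\big).
\]
For $\delta_1$ small this gives $\norm{\grad\theta}_{L^4}\leq K\norm{u_3}_{L^4}$. Then \eqref{key} and the Ladyzhenskaya inequality imply
\[
\norm{\grad\phi}_{L^2}^2\leq K\norm{u_3}_{L^4}^4\leq K\norm{u_3}_{L^2}^2\norm{\grad u_3}_{L^2}^2\leq KE(u)\norm{\grad\phi}_{L^2}^2.
\]
After decreasing $\delta_1$ if necessary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
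By Theorem~\ref{super}, $\abs c\leq1$. Suppose that $c=0$. Then the tensor in \eqref{stat} is integrable and divergence free, so as above its trace has integral zero:
\[
(N-2)\int\abs{\grad u}^2+N\int u_3^2=0.
\]
If $N\geq3$, $u$ is trivial. If $N=2$, then $u_3=0$ and $u$ is smooth by Proposition~\ref{prop-reg}, which contradicts the bound $\abs c\geq3/4$ of Proposition~\ref{gap}. Hence $c\neq0$.

It remains to bound $Q(u)$ from below by an absolute constant. Since $N\gamma^N$ is bounded, Proposition~\ref{prop-infty} provides an absolute $\mu_1\in(0,\mu_0]$ such that, if $Q(u)\leq\mu_1$, then $u$ is smooth and $\norm{u_3}_{L^\infty}\leq\min\{1/2,\delta_1\}$. We may assume that this is the case, so that Proposition~\ref{gap} applies.

If $N=2$, we get $Q(u)=E(u)/2\geq\delta_1/2$. If $N\geq3$, the inequality $\abs c\geq3/4$ gives $E(u)^{2/N}\leq2N\,Q(u)^{2/N}$. Together with \eqref{Linfty}, this yields
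\[
\frac3{64N}\leq\norm{e(u)}_{L^{N/2}}\leq\norm{e(u)}_{L^\infty}^{1-2/N}E(u)^{2/N}\leq KN^2\gamma^{N-2}Q(u).
\]
The sequence $N^3\gamma^{N-2}$ is bounded, so $Q(u)\geq\mu_2$ for some absolute $\mu_2>0$. The theorem holds with $\mu=\min\{\mu_1,\mu_2,\delta_1/2\}$.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{teo}{0}
\setcounter{equation}{0}
\section*{Appendix}
We collect here the classical facts used above.

\begin{teo}[\cite{LU,giaquinta,morrey}]\label{A-reg}
Let $u\in H^1(B(y,r);\Sp^2)$ be continuous and satisfy \eqref{TW} weakly in $B(y,r)$. Then $u$ is real analytic. If $\norm u_{C^{0,1/2}(B(y,r))}\leq A$, then $\norm u_{C^k(B(y,r/2))}\leq K(k,N,c,r,A)$ for every $k\in\N$.
\end{teo}

\begin{lemma}\label{A-gauss}
For every bounded function $f:\R^N\to\R^d$ and every $t>0$,
\[
2t\abs{\grad S_tf}^2\leq S_t\abs f^2-\abs{S_tf}^2\leq2t\,S_t\abs{\grad f}^2,
\]
where for the second inequality $f$ is assumed to be Lipschitz.
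\end{lemma}

\begin{proof}
The middle term equals $2\int_0^tS_s\abs{\grad S_{t-s}f}^2ds$. By Jensen's inequality, the integrand lies between $\abs{\grad S_tf}^2$ and $S_t\abs{\grad f}^2$.
\end{proof}

\begin{lemma}\label{A-measure}
Let $N\geq2$. If $f\in L^1(\R^N)$, then $\rho^{2-N}\int_{B(x,\rho)}\abs f\to0$ as $\rho\to0$, for $\mathcal H^{N-2}$-almost every $x$. If $\Sigma\subset\R^N$ is closed and $\mathcal H^{N-1}(\Sigma)=0$, then $\R^N\setminus\Sigma$ is connected.
\end{lemma}

\begin{proof}
For the first assertion see \cite[Chapter~IV]{giaquinta}. For the second, every orthogonal projection of $\Sigma$ on a hyperplane is a null set. Any two balls in the complement are therefore joined by a segment that misses $\Sigma$.
\end{proof}

The last statement is Malgrange's division lemma (see \cite[Section~7.3]{hormander}).

\begin{lemma}\label{A-division}
Let $F$ be holomorphic near the disc $\{\abs{w-z}\leq\rho\}\subset\C$, and let $p$ be a monic polynomial of degree $d$. Then $\abs{F(z)}\leq\rho^{-d}\max_{\abs{w-z}=\rho}\abs{p(w)F(w)}$.
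\end{lemma}

\begin{proof}
Take $z=0$ and write $p(w)=\prod_i(w-z_i)$. The polynomial $p^*(w)=\prod_i(\rho-\bar z_iw/\rho)$ satisfies $\abs{p^*}=\abs p$ on $\{\abs w=\rho\}$ and $p^*(0)=\rho^d$. Apply the maximum principle to $p^*F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGS} F.~B\'ethuel, P.~Gravejat and J.-C.~Saut. Travelling waves for the Gross--Pitaevskii equation II. \emph{Comm. Math. Phys.}, 285:567--651, 2009.
\bibitem{BL} J.~L.~Bona and Y.~A.~Li. Decay and analyticity of solitary waves. \emph{J. Math. Pures Appl.}, 76:377--430, 1997.
\bibitem{CWY} S.-Y.~A.~Chang, L.~Wang and P.~C.~Yang. Regularity of harmonic maps. \emph{Comm. Pure Appl. Math.}, 52:1099--1111, 1999.
\bibitem{delaire-cras} A.~de Laire. Non-existence for travelling waves with small energy for the Gross--Pitaevskii equation in dimension $N\geq3$. \emph{C. R. Math. Acad. Sci. Paris}, 347:375--380, 2009.
\bibitem{delaire} A.~de Laire. Minimal energy for the traveling waves of the Landau--Lifshitz equation. \emph{SIAM J. Math. Anal.}, 46:96--132, 2014. arXiv:1206.4901.
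\bibitem{evans} L.~C.~Evans. Partial regularity for stationary harmonic maps into spheres. \emph{Arch. Rational Mech. Anal.}, 116:101--113, 1991.
\bibitem{giaquinta} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
\bibitem{gravejat} P.~Gravejat. A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation. \emph{Comm. Math. Phys.}, 243:93--103, 2003.
\bibitem{hormander73} L.~H\"ormander. Lower bounds at infinity for solutions of differential equations with constant coefficients. \emph{Israel J. Math.}, 16:103--116, 1973.
\bibitem{hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{JLW} R.~Juneman, Z.~Li and J.~Wei. Finite-energy travelling waves for the easy-plane Landau--Lifshitz equation. arXiv:2610.41470, 2026.
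\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.
\bibitem{LW} F.~Lin and J.~Wei. Traveling wave solutions of the Schr\"odinger map equation. \emph{Comm. Pure Appl. Math.}, 63:1585--1621, 2010.
\bibitem{maris} M.~Mari\c s. Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{SIAM J. Math. Anal.}, 40:1076--1103, 2008.
\bibitem{morrey} C.~B.~Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. \emph{Amer. J. Math.}, 80:198--218, 1958.
\bibitem{moser} R.~Moser. \emph{Partial Regularity for Harmonic Maps and Related Problems}. World Scientific, 2005.
\bibitem{PS} N.~Papanicolaou and P.~N.~Spathis. Semitopological solitons in planar ferromagnets. \emph{Nonlinearity}, 12:285--302, 1999.
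\bibitem{RS} T.~Rivi\`ere and M.~Struwe. Partial regularity for harmonic maps and related problems. \emph{Comm. Pure Appl. Math.}, 61:451--463, 2008.
\bibitem{sharp} B.~Sharp. Higher integrability for solutions to a system of critical elliptic PDE. arXiv:1112.1127.
\bibitem{struwe} M.~Struwe. On the evolution of harmonic maps in higher dimensions. \emph{J. Differential Geom.}, 28:485--502, 1988.
\bibitem{ziener} D.~Ziener. Nonconstant weakly harmonic maps with constant trace. arXiv:2609.14760, 2026.
\end{thebibliography}
\end{document}
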